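\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Uniform random generation of maps and triangulations\\ of arbitrary genus in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We show that a random map of prescribed size and genus can be drawn, with exactly the uniform distribution, in expected time polynomial in both parameters. This holds for maps with prescribed bounded face sizes, and for all maps with given numbers of vertices, edges and faces. It also holds for triangulations without contractible loops and homotopic multiple edges, the class for which Schnyder woods are defined on surfaces. The main tool is a banded determinant that counts maps level by level.

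\section*{Introduction}

Bijections with decorated trees are the standard way to draw a planar map at random. They give linear time generators for general maps~\cite{Sch97} and, through minimal Schnyder woods, for simple triangulations~\cite{PS06}. Despr\'e, Gon\c{c}alves and L\'ev\^eque~\cite{DGL17} carried the second bijection over to the torus (see also~\cite{FL20}). In a manuscript whose wider aim is to treat all orientable surfaces, L\'ev\^eque~\cite{Lev17} names a uniform generator of toroidal triangulations as a next goal.

On a fixed surface one can use the bijections of~\cite{CMS09,Cha09,Lep19}. They lead to a sum over a set of schemes whose size is superexponential in the genus. So they do not give polynomial algorithms when the genus grows with the size, a regime that has been much studied since the work of Budzinski and Louf~\cite{BL21} (see for instance~\cite{Lio26,LL26}). In this regime the recurrences of~\cite{GJ08,CC15} count triangulations and maps in polynomial time, but they come from the KP hierarchy and do not say how to build a map. Maps with one face can be generated efficiently in every genus~\cite{Cha11,CFF13}. To our knowledge, no polynomial generator was known for triangulations, quadrangulations or general maps when the genus is part of the input.

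We give such generators (see Section~\ref{sec:results} for the statements). Label the vertices of a map by their distance to an origin. The map can then be described by one permutation per level, subject to a single global condition: a certain product has only one cycle (see Section~\ref{sec:perm}). We express the number of solutions by determinants whose rows are indexed by the levels. A face meets few levels, so these determinants are banded and can be summed by dynamic programming. They remain banded when the permutations are revealed from the lowest level upward, and this turns counting into sampling (see Sections~\ref{sec:count} and~\ref{sec:bounded}).

The triangulations of~\cite{Lev17} are defined by a topological constraint and need a second argument (see Section~\ref{sec:simple}). We isolate a skeleton that is not affected by the removal of homotopic multiple edges. The skeleton is drawn with the determinants, and the rest of the triangulation consists of planar pieces that are drawn separately.

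Several ingredients are classical. Section~\ref{sec:perm} is a permutation form of the mobile bijections of~\cite{BDG04,CMS09,Cha09}. Detecting long cycles by hook characters goes back to Stanley~\cite{Sta81} and Jackson~\cite{Jac87}. The closest precedents for working level by level are the expression of quadrangulation numbers through labeled trees in~\cite{CFF13} and the product formulas for their profile in~\cite{BC12}. Our skeletons refine the schemes of~\cite{CMS09}, and removing short cycles by substitution is a method of Tutte, developed in~\cite{BG14}.

\section{Definitions and results}
\label{sec:results}

Maps are drawn on closed connected oriented surfaces and may have loops and multiple edges. A map is \emph{rooted} if one side of one edge is distinguished. It is \emph{pointed} if one vertex, the \emph{origin}, is distinguished. A triangulation of genus $g\ge1$ is \emph{essentially simple} if it has no contractible loop and no homotopic multiple edges, that is, if its lift to the universal cover is a simple graph.

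All integer parameters are given in unary. A family of finite sets can be \emph{counted and sampled in polynomial time} if a polynomial algorithm computes the cardinality, and an algorithm using fair random bits outputs an exactly uniform element, when there is one, in expected polynomial time.

\begin{theorem}\label{th:main}
Fix an integer $\Delta$. Given $g,n_1,\ldots,n_\Delta$, the rooted maps of genus $g$ with $n_p$ faces of size $p$ for each $p\le\Delta$, and no other face, can be counted and sampled in polynomial time. The same holds for bipartite maps, where the number of vertices in each class may also be prescribed.
\end{theorem}

This covers triangulations and quadrangulations. By Tutte's bijection~\cite{Tut63}, maps with $v$ vertices, $e$ edges and $f$ faces correspond to bipartite quadrangulations with $e$ faces and classes of sizes $v$ and $f$. So we have the following:

\begin{corollary}
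Given $v,e,f$, the rooted maps with $v$ vertices, $e$ edges and $f$ faces can be counted and sampled in polynomial time.
\end{corollary}

\begin{theorem}\label{th:simple}
Given $n\ge1$ and $g\ge1$, the rooted essentially simple triangulations of genus $g$ with $n$ vertices can be counted and sampled in time polynomial in $n+g$.
\end{theorem}

The \emph{weight} of an unrooted object is the inverse of its number of automorphisms. Suppose that the numbers $v$ and $e$ of vertices and edges are fixed. Then the number of rooted maps is $2e/v$ times the total weight of the pointed maps. To get a uniform rooted map, it suffices to draw a pointed map proportionally to its weight, forget the origin and choose a uniform root. Note also that a choice among listed options with rational weights can be made exactly in expected polynomial time.

\section{From maps to permutations}
\label{sec:perm}

Consider a collection of oriented polygons, and let $\varphi$ send each side to the next side of its polygon. Products of permutations are read from right to left. A \emph{gluing} is an involution $\alpha$ of the sides without fixed point. We attach each side to its initial vertex, so the vertices of the glued surface are the cycles of $\rho=\varphi\alpha$.

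Consider an integer labeling $\ell$ of the sides with $|\ell(\varphi(s))-\ell(s)|\le1$. A side $s$ is \emph{up}, \emph{flat} or \emph{down} when $\ell(\varphi(s))-\ell(s)$ is $1$, $0$ or $-1$. A gluing is \emph{compatible} if $\ell(\alpha(s))=\ell(\varphi(s))$ for all $s$. Then $\ell$ is constant around each vertex. A \emph{pit} is a vertex with no down side.

Suppose that there is exactly one pit. Every other vertex has a neighbor with a smaller label, so the surface is connected and $\ell-\min\ell$ is the distance to the pit. Conversely, the distance labeling of a pointed map has exactly one pit. Thus pointed maps are the compatible gluings with one pit, labels being taken up to translation.

Let $D_k$ (resp.\ $F_k$) be the set of down (resp.\ flat) sides of label $k$, and let $E$ be the union of all these sets. Let $\beta$ send a side of $E$ to the next side of $E$ along its polygon. Given a compatible gluing, define a permutation $\sigma$ of $E$ as follows. If $s$ is flat, then $\sigma(s)=\alpha(s)$. If $s$ is down, then $\sigma(s)$ is the previous down side in its cycle of $\rho$.

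\begin{lemma}\label{lem:perm}
The mapping $\alpha\mapsto\sigma$ is a bijection from the compatible gluings to the permutations of $E$ that preserve each $D_k$ and each $F_k$ and have only cycles of length two in each $F_k$. Its inverse is computable in polynomial time. The pits correspond to the cycles of $\beta\sigma$, and the other vertices to the cycles of $\sigma$ on down sides.
\end{lemma}

\begin{proof}
Let $\psi(s)=\varphi\sigma(s)$ for $s\in E$, and $\psi(s)=\varphi(s)$ when $s$ is up. Then $\beta\sigma$ is the first return of $\psi$ to $E$, and every cycle of $\psi$ meets $E$. We prove the following by decreasing induction on $\ell(s)$:
\begin{quote}
$(*)$ If $s$ is not down, then $\rho(s)$ is the first side after $s$ in its $\psi$-orbit whose label is at most $\ell(s)$.
\end{quote}
If $s$ is flat, then $\psi(s)=\rho(s)$. If $s$ is up, then $d=\alpha(s)$ is a down side of label $\ell(s)+1$, and $\psi(s)=\rho(d)$. By induction the orbit passes through $\rho(d),\rho^2(d),\ldots$, with larger labels in between, until it meets the first down side $d'$ of this sequence. We have $\sigma(d')=d$, so $\psi(d')=\varphi(d)=\rho(s)$. This proves $(*)$.

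The equality $\alpha(s)=\sigma(d')$ shows how to compute $\alpha$ from $\sigma$, so the mapping is injective. Each polygon has as many up sides of label $k-1$ as down sides of label $k$. Hence the sides between these two labels can be glued in $|D_k|!$ ways, and the two sets of the statement have the same size.

Consider a cycle of $\psi$ with smallest label $k$. Since $\psi$ lowers the label of a down side, the sides of label $k$ in this cycle are not down. By $(*)$ they form a cycle of $\rho$, which is a pit. Conversely, by $(*)$, the $\psi$-orbit through a pit of label $k$ never goes below $k$. So pits correspond to cycles of $\psi$. The assertion on the other vertices is the definition of $\sigma$.
\end{proof}

\section{Counting level by level}
\label{sec:count}

\subsection{Systems and ensembles}

We work in a setting that covers both of our applications. Fix a constant $w$ and $w$ indeterminates, called \emph{colors}. Consider \emph{blocks} indexed by $1,\ldots,r$. Some disjoint pairs of consecutive blocks are declared \emph{twins}. We write $\bar\imath$ for the twin of $i$, and $\bar\imath=i$ if $i$ has no twin. A block without twin is given a set of allowed cycle lengths, which is $\{1,2,\ldots\}$, $\{2\}$ or $\{3,4,\ldots\}$. It is also given a color, or the value $1$.

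A \emph{system} is a finite set $E=B_1\sqcup\cdots\sqcup B_r$ together with a permutation $\beta$ of $E$. We let $b_i=|B_i|$, which may be zero. The \emph{width} of the system is the largest difference between the indices of two blocks met by the same cycle of $\beta$. A permutation $\sigma$ of $E$ is \emph{admissible} if:
\begin{itemize}
\item it preserves each block without twin, and its cycles there have allowed lengths;
\item on each pair of twins it is an involution that exchanges the two blocks.
\end{itemize}
The monomial $\mu(\sigma)$ is the product, over the cycles of $\sigma$ lying in blocks without twin, of the color of the block. An admissible $\sigma$ is a \emph{solution} if $\beta\sigma$ has exactly one cycle. Let $\Phi$ be the sum of $\mu(\sigma)$ over all solutions.

A \emph{tile} is a non-empty word of at most $w$ block indices that differ pairwise by at most $w$, given with a color and a positive rational number $\omega$. An \emph{ensemble} is a list of tiles in which each index is the smallest index of at most $w$ tiles. Choosing $m_\tau$ copies of each tile $\tau$ defines a system, each copy being one cycle of $\beta$. A \emph{configuration} is a choice of the $m_\tau$ together with a solution $\sigma$ of this system. Its weight is $\prod_\tau\omega_\tau^{m_\tau}/m_\tau!$. Its monomial is $\mu(\sigma)$ times the colors of all the copies of tiles.

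The goal of this section is the following theorem.

\begin{theorem}\label{th:ensemble}
Fix $w$. Given an ensemble and a monomial, the total weight of the configurations with this monomial can be computed in polynomial time. If it is not zero, such a configuration can be drawn proportionally to its weight in expected polynomial time.
\end{theorem}

\subsection{A bit of exterior algebra}

Consider a system with $E\ne\emptyset$ in which twins have equal sizes (otherwise $\Phi=0$). For a permutation $\pi$ of $E$, let $M_\pi$ be the matrix with entries $1$ at the positions $(e,\pi(e))$. So $M_\sigma M_\beta=M_{\beta\sigma}$. For a matrix $Q$, let $\Lambda Q$ be the induced operator on the exterior algebra of $\mathbb C^E$. Its entries are the minors of $Q$, and $\Lambda(QQ')=\Lambda Q\,\Lambda Q'$.

Let $\mathbf 1_i$ be the indicator vector of $B_i$, and let $V_i$ be the space of vectors supported by $B_i$ with sum zero. The representations $\Lambda^pV_i$, $0\le p<b_i$, of the symmetric group of $B_i$ are irreducible and pairwise non-isomorphic: they are the hook representations~\cite[Prop.~3.12 and Ex.~4.6]{FH91}.

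Consider vectors $y=(y_1,\ldots,y_r)$ with $y_i\in\{2,\ldots,b_i+1\}$, and $y_i=2$ if $B_i$ is empty. Let $Y(y)$ be the matrix that multiplies $V_i$ by $y_i$ and sends $\mathbf 1_i$ to $\mathbf 1_{\bar\imath}$.

\begin{lemma}\label{lem:interp}
We have
$$\sum_{\sigma\text{ admissible}}\mu(\sigma)\,\Lambda M_\sigma=\sum_y\Big(\prod_{i\le\bar\imath}a_i\Big)\,\Lambda Y(y),$$
where $a_i$ is a polynomial in the colors that depends only on $i,b_i,y_i,y_{\bar\imath}$ and is computable in polynomial time.
\end{lemma}

\begin{proof}
Both sides are tensor products, so we may treat one block, or one pair of twins, of size $b\ge1$. On the span of the indicator vectors, every $M_\sigma$ acts like $Y(y)$. So only the spaces $V_i$ matter.

Consider a block $i$ without twin, of color $z$. The left side commutes with the symmetric group, so it acts on $\Lambda^pV_i$ by a scalar $c_p$. The determinant of $I-uM_\sigma$ on $V_i$ is $\prod_c(1-u^{|c|})/(1-u)$, the product being over the cycles of $\sigma$. Taking traces and using the exponential formula gives
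$$\sum_p(-u)^p\binom{b-1}{p}c_p=\frac{b!}{1-u}\,[s^b]\exp\Big(z\sum_{k\text{ allowed}}(1-u^k)\frac{s^k}{k}\Big).$$
So the $c_p$ are computable. Since $\Lambda Y(y)$ acts on $\Lambda^pV_i$ by $y_i^p$, it remains to solve the Vandermonde system $\sum_{y_i}a_i\,y_i^p=c_p$, $0\le p<b$.

Consider now a pair of twins. The left side commutes with the product of the two symmetric groups. So it acts on $\Lambda^pV_i\otimes\Lambda^qV_{\bar\imath}$ by a scalar $c_{p,q}$. Each $\sigma$ exchanges the components $(p,q)$ and $(q,p)$, so $c_{p,q}=0$ for $p\ne q$. The determinant of $I-uM_\sigma$ on $V_i\oplus V_{\bar\imath}$ is $(1-u^2)^{b-1}$, so $c_{p,p}=(-1)^p\,b!/\binom{b-1}{p}$. We conclude by interpolation in the two variables $y_i,y_{\bar\imath}$.
\end{proof}

\subsection{A banded determinant}

For $e\in B_i$ let $y_e=y_i$, and for a cycle $c$ of $\beta$ let $y^c=\prod_{e\in c}y_e$. Let $A=\mathrm{diag}(y_e)M_\beta$. Let $U$ be the $E\times r$ matrix whose column $i$ is $\mathbf 1_{\bar\imath}-y_i\mathbf 1_i$. Let $\Pi$ be the $r\times E$ matrix whose row $i$ is $\mathbf 1_i^T/b_i$, or zero if $B_i$ is empty. Then $Y(y)=\mathrm{diag}(y_e)+U\Pi$.

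The matrix $I-A$ is block diagonal, with one block of determinant $1-y^c\ne0$ for each cycle $c$ of $\beta$. So we can define the $r\times r$ matrix
$$K=\Pi M_\beta(I-A)^{-1}U.$$
Row $i$ of $K$ is $1/b_i$ times a sum of contributions, one for each cycle of $\beta$ that meets $B_i$. The contribution of a cycle depends only on its sequence of blocks and on the values of $y$ there. In particular $K_{ii'}=0$ when $|i-i'|$ exceeds the width plus one.

\begin{lemma}\label{lem:det}
Let $B_j$ be a non-empty block, and let $K'$ be obtained from $K$ by replacing row $j$ with zero. Then
$$\Phi=\sum_y\Big(\prod_{i\le\bar\imath}a_i\Big)\,\frac{\prod_c(1-y^c)}{b_j(1-y_j)}\,\det(I-K').$$
\end{lemma}

\begin{proof}
Fix $e_0\in E$. For a matrix $Q$, let $\kappa(Q)$ be the minor of $I-Q$ obtained by deleting the row and the column of $e_0$. It is a signed sum of principal minors of $Q$, hence a linear function of $\Lambda Q$. For a permutation $\pi$, we have $\kappa(M_\pi)=1$ if $\pi$ has one cycle. Otherwise $\kappa(M_\pi)=0$, because a cycle avoiding $e_0$ gives a singular diagonal block. So Lemma~\ref{lem:interp} gives
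$$\Phi=\sum_\sigma\mu(\sigma)\,\kappa(M_\sigma M_\beta)=\sum_y\Big(\prod_{i\le\bar\imath}a_i\Big)\,\kappa(Y(y)M_\beta).$$

Let $Q=Y(y)M_\beta=A+U\Pi M_\beta$. All row and column sums of $I-Q$ are zero, so all its cofactors are equal to $\kappa(Q)$. Let $\xi$ be column $j$ of $U$, whose sum is $b_j(1-y_j)$. Let $\eta$ be row $j$ of $\Pi M_\beta$, whose sum is $1$. Then
$$\det(I-Q+\xi\eta)=\kappa(Q)\,b_j(1-y_j).$$
On the other hand $I-Q+\xi\eta=I-A-U\Pi'M_\beta$, where $\Pi'$ is $\Pi$ with row $j$ replaced by zero. By Sylvester's identity, the determinant of this matrix is $\det(I-A)\det(I-K')$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ensemble}}

\emph{Counting.} Consider a sum over variables $\xi_1,\ldots,\xi_r$, each ranging over a set of polynomial size. Suppose that the summand is a product of factors, each depending on a bounded number of consecutive variables. Such a sum is computed from left to right with polynomially many operations, by storing one partial sum for each value of the last few variables. Our factors are polynomials in $w$ indeterminates, of polynomial degree and bit size. They take polynomially many values in total, so they have a common denominator of polynomial size. Thus the computation is polynomial in bit complexity.

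For a system of bounded width, the formula of Lemma~\ref{lem:det} is a sum of this kind. Indeed, expand the determinant over the permutations $\pi$ of $\{1,\ldots,r\}$ with $|\pi(i)-i|$ bounded, and let $\xi_i=(y_i,\pi(i)-i)$. The injectivity and the inversions of $\pi$ only involve indices at bounded distance. The entry in row $i$ only involves nearby values of $y$, and so does each factor $1-y^c$. Hence $\Phi$ is computable in polynomial time.

For an ensemble, we first fix the index $j$ of the first non-empty block, and sum over $j$ in the end. We add to $\xi_i$ the multiplicities of the tiles whose smallest index is $i$. There are at most $w$ of them, each bounded by the degree of the given monomial. The size $b_i$, the equality of the sizes of twins, and row $i$ of $K$ depend only on nearby variables. So the total weight is again a coefficient of a sum of the same kind. This remains true when some multiplicities are fixed.

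\medskip\noindent
\emph{Sampling.} We draw the multiplicities one after the other, each with its conditional distribution, given by the counting algorithm. This defines a system of width at most $w$, in which we need a uniform solution with a given monomial.

Let $B_i$ be the first non-empty block and let $e\in B_i$. Let $k$ be the smallest allowed cycle length there, with $k=2$ for twins. We split the admissible permutations $\sigma$ into polynomially many classes, each described by a cycle $\gamma$:
\begin{itemize}
\item[(a)] If the cycle of $\sigma$ through $e$ has length $k$, then $\gamma$ is this cycle. All its elements are to be deleted.
\item[(b)] If it is longer, then $\gamma$ is the transposition of $e$ and $\sigma(e)$. Only $e$ is to be deleted.
\end{itemize}
Write $\sigma=\gamma\sigma'$. Then $\sigma'$ fixes the elements to be deleted. When $\sigma$ ranges over a class, $\sigma'$ ranges over all admissible permutations of the remaining elements. The monomial is unchanged in case (b), and loses the contribution of $\gamma$ in case (a).

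We have $\beta\sigma=(\beta\gamma)\sigma'$. Replace $\beta$ by $\beta\gamma$, and delete the elements one at a time from their cycles in this permutation. Suppose that an element is a fixed point when it is deleted. Then it forms a cycle of the product on its own, so the class contains no solution unless this element is the last one of $E$. In all other cases the deletion does not change the number of cycles of the product. So the solutions in a class are, apart from these trivial cases, the solutions of a smaller system. We count them for every class, draw a class, and repeat.

It remains to bound the width of the systems that occur. A step only modifies cycles of $\beta$ that meet $B_i$ or $B_{i+1}$, and $i$ never decreases. By induction, each cycle is either a cycle of the initial system or contained in the blocks $i,\ldots,i+w+1$. So the width is always at most $w+1$, and all the counts are polynomial. \hfill$\Box$

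\section{Maps with bounded face sizes}
\label{sec:bounded}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The input determines the numbers $e$ and $v$ of edges and vertices. Take the blocks $F_0,D_1,F_1,\ldots,D_e,F_e$ in this order. The blocks $D_k$ allow all cycle lengths and have a common color. The blocks $F_k$ allow only length two and have value $1$.

Consider $p\le\Delta$ and a labeling of the sides of a $p$-gon by integers of $\{0,\ldots,e\}$, as in Section~\ref{sec:perm}, read from a marked side. It gives one tile, namely the word of the blocks of its flat and down sides. We set $\omega=1/p$, which compensates for the mark. The color of the tile records $p$ and whether the label $0$ occurs. This is an ensemble for a constant $w$ that depends only on $\Delta$.

Consider the configurations that have $n_p$ polygons of size $p$, use the label $0$, and have $v-1$ cycles in the blocks $D_k$. By Lemma~\ref{lem:perm}, they describe exactly the required pointed maps, and those describing a given pointed map add up to its weight. The conditions select polynomially many monomials, so Theorem~\ref{th:ensemble} applies.

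A pointed map is bipartite if and only if it has no flat side, so in the bipartite case we keep only the tiles without flat sides. To prescribe the sizes of the two classes, we take the origin and the root in the first class and color $D_k$ according to the parity of $k$.
\end{proof}

Note that one can bound the labels, or give its own color to one block $D_k$. So the exact distributions of the eccentricity of a random vertex, and of the number of vertices at a given distance from it, are also computable in polynomial time.

\section{Essentially simple triangulations}
\label{sec:simple}

In this section $g\ge1$. A triangulation with $2m$ faces has $3m$ edges and $m+2-2g$ vertices.

\subsection{Fillings}

A \emph{filling} of size $i\ge1$ is a triangulated disk with $i$ inner vertices, bounded by a cycle of length two with a distinguished vertex. Loops and multiple edges are allowed inside. It has $2i$ faces and $3i+1$ edges. The filling of size $0$ is a single edge. By~\cite{Kri07}, the series of fillings by size is
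\begin{equation}\label{eq:W}
W(t)=(1-h)\sqrt{1+8h},\qquad\text{where}\quad t=\frac{h}{(1+8h)^{3/2}}.
\end{equation}
We set $x=tW^3=h(1-h)^3$, and view $h$ as a series in $t$ or in $x$ as needed.

Consider a pointed triangulation. Lift it to the universal cover of the surface punctured at the origin, keeping the lifts of the origin as vertices at infinity. We call the triangulation \emph{reduced} if this lift is a simple graph. An essentially simple pointed triangulation is reduced. The converse is false, since short contractible cycles may surround the origin.

\begin{lemma}\label{lem:core}
Every triangulation is obtained in a unique way from an essentially simple one by replacing each edge with a filling. Every pointed triangulation is obtained in a unique way from a reduced one by the same operation. These decompositions are computable in polynomial time.
\end{lemma}

\begin{proof}
We work in the relevant cover. Its group of deck transformations has no torsion, and a non-trivial element fixes at most one vertex. For two distinct adjacent vertices $p,q$, there are thus finitely many edges between them. They lie in a filling $D(p,q)$ bounded by the two extreme ones. The boundaries of two such fillings share at most one vertex, so the fillings are nested or have disjoint interiors. A filling cannot be nested in one of its translates. So it projects injectively on faces, and it lies in a maximal one. In the same way, every loop lies inside an outermost loop.

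Consider the face just outside an outermost loop at $p$. Its other two sides are not loops, since one of them would enclose the first loop. So they join $p$ to a vertex $q\neq p$, and the loop lies in $D(p,q)$. Hence collapsing each maximal filling to an edge gives a triangulation whose lift is simple.

Conversely, if we fill the edges of a triangulation whose lift is simple, then the maximal fillings are exactly the inserted ones. This gives uniqueness. To find them, test for each pair of edges whether they bound a disk, without the origin inside in the pointed case.
\end{proof}

Let $T_m$, $S_m$ and $R_m$ be the total weights of the triangulations, of the essentially simple triangulations, and of the reduced pointed triangulations of genus $g$ with $2m$ faces. Let $T,S,R$ be the corresponding series. Lemma~\ref{lem:core} gives
\begin{equation}\label{eq:subst}
T(t)=S(x),\qquad tT'(t)+(2-2g)T(t)=R(x).
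\end{equation}
By Theorem~\ref{th:main} and the first identity, $S_m$ is computable in polynomial time. This is the counting part of Theorem~\ref{th:simple}.

\subsection{Skeletons and pieces}

The \emph{mobile} of a pointed triangulation is a graph drawn on the surface. It has a black vertex in each face and a white vertex at each vertex other than the origin. Each down side gives an edge from the black vertex of its face to its initial vertex. Each edge with two flat sides is crossed by an edge between two black vertices. Such an edge of the mobile is called \emph{flat}, and its \emph{level} is the label of these sides.

The rotations of the mobile are $\beta$ and $\sigma$, so it has one face by Lemma~\ref{lem:perm}. By Euler's formula it has genus $g$. In particular it has no contractible cycle. The labels of a triangle are $(k,k,k)$ or $(k,k,k\pm1)$, so there are two kinds of black vertices:
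\begin{itemize}
\item vertices with three flat edges of the same level;
\item \emph{legs}, which have one flat edge, of some level $k$, and one white neighbor, of label $k$ or $k+1$.
\end{itemize}
By Lemma~\ref{lem:perm}, pointed triangulations are in bijection with the one-face maps that obey these rules, labels being taken up to translation.

Remove the pendant trees of the mobile. The vertices that keep degree at least three are the \emph{nodes}. The remaining legs that are adjacent to white nodes are the \emph{node legs}. Nodes and node legs are joined by paths that begin and end with a flat edge, possibly the same one. These paths, with their pendant trees, are the \emph{branches}. Along a branch, two consecutive flat edges are separated by a \emph{link} of one of two kinds:
\begin{itemize}
\item a black vertex with a pendant tree on its left or on its right; the level does not change;
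\item a white vertex with two legs, and pendant trees in its two corners; the four choices of the legs change the level by $-1,0,0,1$.
\end{itemize}

Orient each branch from its higher end to its lower end, arbitrarily in case of a tie. Cut it at the first flat edge of each new lowest level, stopping when the level of the last edge is reached. We get some number of \emph{descents}, that is, sequences of links that go below their initial level only at the very end. They are followed by one \emph{bridge}, that is, a sequence of links that ends at its initial level. The sequence of pendant trees in a corner of a white node is a \emph{corner piece}. Descents, bridges and corner pieces are the \emph{pieces} of the mobile. The \emph{size} of a piece is half its number of black vertices.

The \emph{skeleton} is obtained by deleting the corner pieces, replacing each bridge with a single flat edge, and replacing each descent with a vertex of degree two, called a \emph{step}, at which the level drops by one. A mobile is the same thing as a skeleton with an arbitrary choice of pieces. This correspondence respects weights, as one sees by numbering the half-edges at the nodes. A skeleton with $p$ black nodes, $q$ node legs and $\delta$ steps has $q$ corner pieces, $(3p+q)/2$ bridges and $\delta$ descents.

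Let $C,X,Z$ be the series of corner pieces, descents and bridges by size. Let $s=\sqrt t$, and let $H$ count the trees hanging from a flat edge, with a factor $s$ per black vertex. Decomposing at the first vertex or the first link gives
\begin{equation}\label{eq:grammar}
\begin{aligned}
H&=s(H^2+2C), &\quad X&=tC^2+(2sH+2tC^2)X+tC^2X^2,\\
C&=1+2sHC, & Z&=1+(2sH+2tC^2)Z+2tC^2XZ.
\end{aligned}
\end{equation}
The two equations on the left give $C^2=1+8tC^3$, so $tC^3$ is the series $h$ of~\eqref{eq:W}. Then
$$C=\sqrt{1+8h},\qquad X=h(1+X)^2,\qquad Z=\frac{C}{\sqrt{1-4h}}.$$

\subsection{Fillings preserve the skeleton}

Each edge of the triangulation is either crossed by a flat edge of the mobile, or leaves its higher end through a corner of the mobile. Every corner of a white vertex contains exactly one edge of the second kind. We say that a piece \emph{owns} the edges given by its flat edges and its white corners, except that a descent does not own its last flat edge. So each edge has exactly one owner. A descent of size $i$ owns $3i$ edges. A bridge or a corner piece of size $i$ owns $3i+1$ edges.

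\begin{lemma}\label{lem:local}
Replacing an edge with a filling changes neither the skeleton nor the pieces that do not own this edge. The change in the owner depends only on the owner, the edge and the filling.
\end{lemma}

\begin{proof}
Let $i\ge1$ be the size of the filling. The old vertices keep their labels. The labels of the new vertices are determined by the filling and the labels of its two ends, and they exceed the smaller of these two labels. The mobile gets $2i$ new black vertices and $i$ new white vertices.

Suppose that both ends have label $k$. Every down side of a new face starts at a new vertex. So the $3i-1$ inner edges of the filling give $3i-1$ edges between the $3i$ new vertices of the mobile. They form a tree, since the mobile has no contractible cycle. This tree is inserted in the middle of the old flat edge, and its flat edges have level at least $k$. So no node is created, and the branch is cut at the same places as before.

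Suppose now that the two ends have different labels, and let $u$ be the higher one. Every down side of a new face starts at $u$ or at a new vertex. The inner edges give $3i-1$ edges of the mobile, and the boundary gives one more. So $u$ and the new vertices span a tree. Hence pendant trees are added in the corner of $u$ that contained the old edge, and nothing else changes.
\end{proof}

So we can speak of filling the edges of a piece. A piece is \emph{reduced} if it is not obtained in this way from a smaller piece. By Lemma~\ref{lem:local}, a pointed triangulation is reduced if and only if all its pieces are. Lemma~\ref{lem:core} then shows that every piece is obtained in a unique way from a reduced piece, its \emph{reduction}. The reduction can be computed by placing the piece in a mobile.

Let $\widetilde C,\widetilde X,\widetilde Z$ be the series of reduced pieces. We have $C=W\widetilde C(x)$, $X=\widetilde X(x)$ and $Z=W\widetilde Z(x)$, that is,
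\begin{equation}\label{eq:reduced}
\widetilde C=\frac1{1-h},\qquad \widetilde X=h(1+\widetilde X)^2,\qquad \widetilde Z=\frac1{(1-h)\sqrt{1-4h}}.
\end{equation}
Let $P_g(p,q,\delta)$ be the total weight of the skeletons of genus $g$ with parameters $p,q,\delta$. Then
\begin{equation}\label{eq:R}
R(x)=\sum_{p,q,\delta}P_g(p,q,\delta)\;x^{(p+q)/2}\;\widetilde C^{\,q}\,\widetilde Z^{(3p+q)/2}\,\widetilde X^{\delta}.
\end{equation}

\subsection{Drawing the skeleton and the pieces}

\begin{lemma}\label{lem:skeleton}
Given $g,p,q,\delta$, one can compute $P_g(p,q,\delta)$ in polynomial time. If it is not zero, one can draw a skeleton with these parameters, proportionally to its weight, in expected polynomial time.
\end{lemma}

\begin{proof}
We describe skeletons by an ensemble. Levels range from $0$ to $p+q+\delta$, and the colors of the tiles record whether level $0$ is used by a flat edge, which we require. For each level $k$ there are six blocks. One contains the edges at the white nodes of label $k$ and allows the cycle lengths $3,4,\ldots$ The other five contain the halves of the flat edges of level $k$:
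\begin{itemize}
\item a block with cycles of length two, for the branches without steps;
\item a pair of twins \emph{start} and \emph{first}, for the edge that leads to the first step of a branch;
\item a pair of twins \emph{out} and \emph{in}, for the edge that follows a step.
\end{itemize}
A flat half-edge at a black node or a node leg may lie in the first of these blocks, in \emph{start}, or in \emph{in}. The tiles are the following:
\begin{itemize}
\item black nodes, made of three such half-edges of the same level, with $\omega=1/3$;
\item node legs, made of one such half-edge of level $k$ and one edge at a white node of label $k$ or $k+1$, with $\omega=1$;
\item steps, made of a half-edge of level $k+1$ in \emph{first} or \emph{in}, and a half-edge of level $k$ in \emph{out}, with $\omega=1$.
\end{itemize}
A skeleton determines the blocks of all its half-edges, and the one-face condition says that $\beta\sigma$ has one cycle. So configurations describe skeletons with the right weights. We use colors to count the three kinds of tiles and the white nodes. By Euler's formula, the genus is $g$ when there are $(p+q)/2+1-2g$ white nodes. So Theorem~\ref{th:ensemble} applies.
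\end{proof}

\begin{lemma}\label{lem:piece}
A uniform reduced piece of a given kind and size $i$ can be drawn in expected time polynomial in $i$.
\end{lemma}

\begin{proof}
Assume $i\ge1$. Let $G$ be the series $C$, $X$ or $Z$, and write $G=W^\varepsilon\widetilde G(x)$ with $\varepsilon\in\{0,1\}$. The equations~\eqref{eq:grammar} are an unambiguous recursive description of the pieces. So the recursive method~\cite{NW78} draws a uniform piece of size $k$ in polynomial time.

Choose $k$ uniformly between $i$ and $ci$, where $c$ is a large constant. Draw a piece of size $k$, and accept its reduction if it has size $i$. Every reduced piece of size $i$ is the reduction of $[t^{k-i}]W^{3i+\varepsilon}$ pieces of size $k$. So the accepted piece is uniform, and for a given $k$ the probability of acceptance is
$$\widetilde G_i\,[t^{k-i}]W^{3i+\varepsilon}\,/\,G_k.$$

Let $t_c=1/(12\sqrt3)$, the value of $t$ at $h=1/4$. The series $G$ is algebraic and converges for $|t|<t_c$, so $G_k\le k^{O(1)}t_c^{-k}$~\cite[Section~VII.7]{FS09}. From~\eqref{eq:W} we get $t_cW(t_c)^3=27/256$ and $W'=3(1+8h)^2$, which is finite at $t_c$. By Markov's inequality, for $c$ large, the terms of degree at most $(c-1)i$ make up at least half of $W(t_c)^{3i+\varepsilon}$. So the sum over $k$ of the probabilities of acceptance is at least $i^{-O(1)}\,\widetilde G_i\,(27/256)^i$, up to a constant factor.

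By~\eqref{eq:reduced}, the series $\widetilde G$ has non-negative coefficients in $h$, and the coefficient of $h$ is at least one. So Lagrange inversion gives
$$\widetilde G_i\ge[x^i]h=\frac1i\binom{4i-2}{i-1}=\Omega\big(i^{-3/2}(256/27)^i\big).$$
Thus the expected number of trials is polynomial.
\end{proof}

\subsection{Proof of Theorem~\ref{th:simple}}

Let $m=n+2g-2$. We first draw a reduced pointed triangulation with $2m$ faces, proportionally to its weight:
\begin{enumerate}
\item Draw $(p,q,\delta)$ according to its contribution to the coefficient of $x^m$ in~\eqref{eq:R}. Only the triples with $p+q+2\delta\le2m$ contribute.
\item Draw a skeleton with these parameters by Lemma~\ref{lem:skeleton}.
\item Draw the sizes of the pieces one after the other, using the coefficients of products of the series~\eqref{eq:reduced}, so that they add up to $m-(p+q)/2$.
\item Draw each piece by Lemma~\ref{lem:piece}.
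\item Turn the resulting mobile into a triangulation by Lemma~\ref{lem:perm}.
\end{enumerate}
If the triangulation is essentially simple, we forget the origin and choose a uniform root. Otherwise we start again. The output is exactly uniform, and a trial succeeds with probability $nS_m/R_m$. It remains to bound this probability from below.

We have
$$\frac{d\log x}{d\log t}=\frac{1+8h}{1-h}=1+9\sum_{i\ge1}A_ix^i,\qquad A_i=\frac1{3i+1}\binom{4i}{i},$$
because $1/(1-h)$ satisfies the equation $A=1+xA^4$. So~\eqref{eq:subst} gives
\begin{equation}\label{eq:last}
R_m=nS_m+9\sum_{1\le i<m}A_i\,(m-i)S_{m-i}.
\end{equation}
By Tutte~\cite{Tut62}, a triangle has
$$\tau_i=\frac{2(4i+1)!}{(i+1)!\,(3i+2)!}$$
simple triangulations with $i$ inner vertices. Comparing the two formulas gives $A_i\le i\,\tau_i$.

Insert one of these triangulations in the root face of a rooted essentially simple triangulation with $2(m-i)$ faces. The result is essentially simple and has $2m$ faces. The operation can be undone if we know the two other sides of the triangle. Hence
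$$6(m-i)S_{m-i}\,\tau_i\le(6m)^2\cdot6mS_m.$$
With~\eqref{eq:last} this gives $R_m=O(m^5)S_m$. So the expected number of trials is $O(m^5)$. \hfill$\Box$

\subsection{Example of the torus}

The following computation checks the formulas on small cases. For $g=1$, the term of~\eqref{eq:R} with parameters $(p,q,\delta)$ simplifies to $P_1(p,q,\delta)\,h^{(p+q)/2}(1-4h)^{-(3p+q)/4}\widetilde X^\delta$. Up to order $h^2$, only the triples $(2,0,0)$, $(1,3,0)$ and $(0,4,0)$ contribute, with weights $1/6$, $2/3$ and $1$. So $R=\frac16h+\frac83h^2+\cdots$.

Substituting $h=t+12t^2+\cdots$ in~\eqref{eq:subst} gives $1$ and $28$ rooted toroidal triangulations with one and two vertices. Substituting $h=x+3x^2+\cdots$ and using~\eqref{eq:last} gives $1$ and $10$ essentially simple ones. These are the values of~\cite{GJ08} and~\cite{FL20}.

\section*{Conclusion}

The genus is thus no obstacle to exact uniform generation in polynomial time. The exponents that come out of the proofs are large, and we have made no attempt to reduce them. For triangulations the matrix $K$ has very few non-zero diagonals, which may lead to a practical algorithm.

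Three questions are left open. The first is to remove the bound on the face sizes in Theorem~\ref{th:main}, since the width of our systems depends on it. The second is to treat simple triangulations, where non-contractible loops and multiple edges are also forbidden, up to the largest possible genus. The third is to turn the generators into codes of optimal length for every size and genus, in the spirit of~\cite{PS06,DGL17}.

\begin{thebibliography}{99}

\bibitem{BC12} M.~Bousquet-M\'elou, G.~Chapuy, The vertical profile of embedded trees, \emph{Electronic Journal of Combinatorics} 19(3) (2012) P46.

\bibitem{BDG04} J.~Bouttier, P.~Di Francesco, E.~Guitter, Planar maps as labeled mobiles, \emph{Electronic Journal of Combinatorics} 11 (2004) R69.

\bibitem{BG14} J.~Bouttier, E.~Guitter, On irreducible maps and slices, \emph{Combinatorics, Probability and Computing} 23 (2014) 914--972.

\bibitem{BL21} T.~Budzinski, B.~Louf, Local limits of uniform triangulations in high genus, \emph{Inventiones Mathematicae} 223 (2021) 1--47.

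\bibitem{CC15} S.~R.~Carrell, G.~Chapuy, Simple recurrence formulas to count maps on orientable surfaces, \emph{Journal of Combinatorial Theory A} 133 (2015) 58--75.

\bibitem{Cha09} G.~Chapuy, Asymptotic enumeration of constellations and related families of maps on orientable surfaces, \emph{Combinatorics, Probability and Computing} 18 (2009) 477--516.

\bibitem{Cha11} G.~Chapuy, A new combinatorial identity for unicellular maps, via a direct bijective approach, \emph{Advances in Applied Mathematics} 47 (2011) 874--893.

\bibitem{CFF13} G.~Chapuy, V.~F\'eray, \'E.~Fusy, A simple model of trees for unicellular maps, \emph{Journal of Combinatorial Theory A} 120 (2013) 2064--2092.

\bibitem{CMS09} G.~Chapuy, M.~Marcus, G.~Schaeffer, A bijection for rooted maps on orientable surfaces, \emph{SIAM Journal on Discrete Mathematics} 23 (2009) 1587--1611.

\bibitem{DGL17} V.~Despr\'e, D.~Gon\c{c}alves, B.~L\'ev\^eque, Encoding toroidal triangulations, \emph{Discrete and Computational Geometry} 57 (2017) 507--544.

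\bibitem{FS09} P.~Flajolet, R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{FH91} W.~Fulton, J.~Harris, \emph{Representation Theory: A First Course}, Springer, 1991.

\bibitem{FL20} \'E.~Fusy, B.~L\'ev\^eque, Orientations and bijections for toroidal maps with prescribed face-degrees and essential girth, \emph{Journal of Combinatorial Theory A} 175 (2020) 105270.

\bibitem{GJ08} I.~P.~Goulden, D.~M.~Jackson, The KP hierarchy, branched covers, and triangulations, \emph{Advances in Mathematics} 219 (2008) 932--951.

\bibitem{Jac87} D.~M.~Jackson, Counting cycles in permutations by group characters, with an application to a topological problem, \emph{Transactions of the AMS} 299 (1987) 785--801.

\bibitem{Kri07} M.~Krikun, Explicit enumeration of triangulations with multiple boundaries, \emph{Electronic Journal of Combinatorics} 14 (2007) R61.

\bibitem{Lep19} M.~Lepoutre, Blossoming bijection for higher-genus maps, \emph{Journal of Combinatorial Theory A} 165 (2019) 187--224.

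\bibitem{Lev17} B.~L\'ev\^eque, \emph{Generalization of Schnyder woods to orientable surfaces and applications}, habilitation thesis, 2016. arXiv:1702.07589

\bibitem{Lio26} T.~Lions, Local limits of uniform triangulations with boundaries in high genus, 2026. arXiv:2603.05491

\bibitem{LL26} T.~Lions, B.~Louf, Large expander subgraphs in high genus triangulations, 2026. arXiv:2602.14984

\bibitem{NW78} A.~Nijenhuis, H.~S.~Wilf, \emph{Combinatorial Algorithms}, second edition, Academic Press, 1978.

\bibitem{PS06} D.~Poulalhon, G.~Schaeffer, Optimal coding and sampling of triangulations, \emph{Algorithmica} 46 (2006) 505--527.

\bibitem{Sch97} G.~Schaeffer, Bijective census and random generation of Eulerian planar maps with prescribed vertex degrees, \emph{Electronic Journal of Combinatorics} 4 (1997) R20.

\bibitem{Sta81} R.~P.~Stanley, Factorization of permutations into $n$-cycles, \emph{Discrete Mathematics} 37 (1981) 255--262.

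\bibitem{Tut62} W.~T.~Tutte, A census of planar triangulations, \emph{Canadian Journal of Mathematics} 14 (1962) 21--38.

\bibitem{Tut63} W.~T.~Tutte, A census of planar maps, \emph{Canadian Journal of Mathematics} 15 (1963) 249--271.

\end{thebibliography}
\end{document}
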